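\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Real Ovals and the Inner Metric]{Real Ovals and the Inner
Metric of Weighted Homogeneous Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Birbrair and Fernandes found weighted homogeneous surfaces in $\C^3$
whose isolated singularities are not inner bi-Lipschitz equivalent
to cones. We obtain their two criteria and their Brieskorn examples,
under weaker hypotheses, from one short argument. It needs no
information on the topology of the link. The obstruction is the area
enclosed by a real oval.
\end{abstract}

\maketitle

\section{Introduction}

Near any of its points, an algebraic set is homeomorphic to the cone
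over its link \cite{L}, \cite{M}. Can the homeomorphism be made
bi-Lipschitz for the inner metric? Over the reals it cannot: the horn
$x^2+y^2=z^4$ is encircled, at height $t$, by a loop of length
$2\pi t^2$, which is too short for a cone.

Birbrair and Fernandes \cite{BF} discovered that the answer is also
negative for complex surfaces with isolated singularities. They gave
two criteria for weighted homogeneous surfaces defined by real
polynomials, and treated the Brieskorn surfaces $x^2+y^2=z^{2k}$,
$k>2$, separately. Their proofs use Seifert fibrations, Metric
Homology, Cheeger's cycles and the computation of horn exponents. Two
of the three results exclude only semialgebraic homeomorphisms.

Our goal is an elementary proof of a single statement, Theorem
\ref{main}, which contains these three results and applies to
arbitrary bi-Lipschitz homeomorphisms.

The shortest earlier approach known to us is that of Birbrair,
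Fernandes and Neumann \cite{BFN}. They take a loop in the curve
$F=X\cap\{z=1\}$, where $z$ is the coordinate of lowest weight on the
surface $X$, and shrink it by the weighted action. We borrow this
construction. Their loop, however, must be essential in $X-\{0\}$,
and most of the work goes into finding it. This uses the orbifold
fundamental group of the base of the Seifert fibration, the list of
orbifolds for which that group is cyclic, the fact that a singularity
whose link is a lens space is a cyclic quotient, and a separate
computation for cyclic quotients. Later criteria rest on resolution
of singularities \cite{BNP}, or on subanalytic fast cycles and the
topology of Milnor fibres \cite{KM}. These three papers do not assume
that the equation is real, and we do not reprove their more general
results.

In our proof the loop only has to be essential in $F$. Any real oval
of $F$ will do, because the integral of the holomorphic form $x\,dy$
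along it is the area it encloses. This use of Green's formula
replaces the whole topological analysis. It suffices because a short
loop in a cone can be contracted in a set of comparable size. In $X$
such a set is too small to leave the region $\{\mathrm{Re}\,z>0\}$,
and that region retracts onto $F$.

The idea of allowing only nearby contractions is not new. It
underlies the fast loops of the second kind of \cite{BNP}, the
choking horns of \cite{BFGO}, the fast cycles of \cite{KM} and, for
the outer metric, the comparison of small balls in \cite{FMS}. In
particular, \cite{BFGO} applies it to the real part of
$z_1^2+\dots+z_n^2=w^k$, for subanalytic homeomorphisms, by means of
a retraction special to quadrics. Our contribution is to combine this
idea with the classical area integral, which works for every equation
considered in \cite{BF}.

We find the oval in Section 3, prove the property of cones in Section
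4, and deduce the theorem in Section 5. Section 6 deals with the
surfaces of Brieskorn. No result of the papers mentioned above is
used.

\section{Definitions and Notations}

The \emph{inner distance} between two points of a connected
semialgebraic set is the infimum of the lengths of the paths joining
them in the set. It is at least their Euclidean distance. We write
$B_\epsilon$ and $S_\epsilon$ for the closed ball and the sphere of
radius $\epsilon$ about the origin.

Let $N\subset\R^n$ be a compact Nash (that is, smooth semialgebraic)
manifold, with induced Riemannian metric $g$. The \emph{cone} over
$N$ is
$$c[N]=\{(rp,r) \ : \ p\in N,\ 0\leqslant r\leqslant 1\}.$$
Since $N$ is bounded, the induced metric $|p\,dr+r\,dp|^2+dr^2$ agrees
up to bounded factors with $dr^2+r^2g$. We use the latter to measure
lengths and distances in $c[N]$.

Following \cite{BF}, an isolated singular point $0$ of an algebraic
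set $X$ is \emph{metrically conic} if, for small $\epsilon>0$, there
are such a manifold $N$ and a homeomorphism
$$h\colon c[N]\rightarrow X\cap B_\epsilon$$
which is bi-Lipschitz for the inner distances. We do not require $h$
to send the vertex to $0$. The point is \emph{strongly metrically
conic} if one can take $N=X\cap S_\epsilon$ and $h$ semialgebraic.
The second property implies the first.

\section{Weighted Homogeneous Surfaces}

Fix positive integers $w_1,w_2,w_3$, and let $s\in\C^*$ act on $\C^3$
by
$$s\cdot(x,y,z)=(s^{w_1}x,s^{w_2}y,s^{w_3}z).$$
Let $f\in\R[x,y,z]$ be \emph{weighted homogeneous}, that is,
$f(s\cdot p)=s^df(p)$ for some $d>0$. Suppose that the surface
$X=\{f=0\}\subset\C^3$ has an isolated singularity at $0$. We may
assume that $f$ has no repeated factors. The singular set of $X$ is
invariant and every orbit accumulates at $0$, so $df\neq0$ on
$X-\{0\}$. Put
$$F=X\cap\{z=1\},\qquad U=X\cap\{\mathrm{Re}\,z>0\},$$
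and let $X(\R)$ and $F(\R)$ be the sets of real points of $X$ and
$F$. The principal branch of the root gives a continuous map
$$\rho\colon U\rightarrow F,\qquad
\rho(x,y,z)=z^{-1/w_3}\cdot(x,y,z).$$
It sends real points to real points, and $\rho(s\cdot p)=p$ for all
$p\in F$ and $s>0$.

\begin{prop}\label{oval}
Suppose that $X(\R)\cap\{z=0\}=\{0\}$ and that $X(\R)$ has a point
with $z>0$. Then $F$ contains a smooth loop $\gamma$ which is not
contractible in $F$.
\end{prop}

\begin{proof}
On $F$, Euler's identity reads $w_1xf_x+w_2yf_y+w_3f_z=0$. Since
$df\neq0$, it follows that $f_x$ and $f_y$ have no common zero on
$F$. Hence $F$ is a smooth complex curve and $F(\R)$ is a smooth real
plane curve without boundary.

The set $\Sigma=X(\R)\cap S_1\cap\{z\geqslant0\}$ is compact, and it
lies in $U$ by hypothesis. Every orbit of the positive reals in
$\R^3-\{0\}$ meets $S_1$, so $\Sigma$ is nonempty and
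$F(\R)=\rho(\Sigma)$. Thus $F(\R)$ is compact and nonempty. Let
$\gamma$ be one of its components. It is a smooth Jordan curve,
bounding a domain $\Omega\subset\R^2\times\{1\}$, and Green's formula
gives
$$\int_\gamma x\,dy=\pm\,\mathrm{area}(\Omega)\neq0.$$
The restriction of $x\,dy$ to $F$ is closed, being a holomorphic
$1$-form on a complex curve. Therefore $\gamma$ is not contractible
in $F$.
\end{proof}

\section{Short Loops in Cones}

The next proposition is a version of the standard fact that cones
over compact manifolds are linearly locally contractible.

\begin{prop}\label{cone}
There is a constant $C$, depending only on $N$, such that every loop
of length $\ell>0$ in $c[N]$ lies in a contractible subset
$A\subset c[N]$ of diameter at most $C\ell$.
\end{prop}

\begin{proof}
Choose $0<\delta\leqslant1$ smaller than the injectivity radius of
$N$, and put $C=4/\delta$. Let $a$ and $b$ be the minimum and the
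maximum of $r$ on the loop. Then $b-a\leqslant\ell$.

If $a\leqslant\ell/\delta$, take the smaller cone
$A=\{r\leqslant b\}$. It is contractible, and its diameter is at most
$2b\leqslant2(\ell/\delta+\ell)\leqslant C\ell$.

If $a>\ell/\delta$, the projection of the loop to $N$ has length at
most $\ell/a<\delta$. It therefore lies in a closed geodesic ball $D$
of radius $\ell/a$, which is contractible. Take
$$A=\{(rp,r) \ : \ p\in D,\ a\leqslant r\leqslant b\}
\cong D\times[a,b].$$
Two points of $A$ can be joined by descending to the level $r=a$,
crossing $D$ and ascending again. The length of this path is at most
$\ell+2\ell+\ell\leqslant C\ell$.
\end{proof}

\section{Main Results}

\begin{teor}\label{main}
Let $X\subset\C^3$ be a surface with an isolated singularity at $0$,
defined by a real polynomial which is weighted homogeneous with
weights $w_1,w_2,w_3$. Suppose that
\begin{enumerate}
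\item $w_3<\min\{w_1,w_2\}$;
\item $X(\R)\neq\{0\}$;
\item $X(\R)\cap\{z=0\}=\{0\}$.
\end{enumerate}
Then $X$ is not metrically conic at $0$.
\end{teor}

\begin{proof}
After applying the isometry $z\mapsto-z$ if necessary, $X(\R)$ has a
point with $z>0$. Let $\gamma$ be the loop of Proposition \ref{oval},
let $L$ be its length, and put $w=\min\{w_1,w_2\}$. For
$0<s\leqslant1$, the loop $\gamma_s=s\cdot\gamma$ lies in
$X\cap\{z=s^{w_3}\}$. Only $x$ and $y$ vary along it, so its length
is at most $Ls^w$.

Suppose that $h\colon c[N]\rightarrow X\cap B_\epsilon$ is a
$K$-bi-Lipschitz homeomorphism. For small $s$ the loop $\gamma_s$
lies in $B_\epsilon$, and $h^{-1}\circ\gamma_s$ has length at most
$KLs^w$. Apply Proposition \ref{cone} to this loop, and let
$A_s\subset X$ be the image under $h$ of the resulting set. Then
$A_s$ is contractible, contains $\gamma_s$, and has Euclidean
diameter at most $CK^2Ls^w$. Since $w>w_3$, for small $s$ we have
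$$\mathrm{Re}\,z\geqslant s^{w_3}-CK^2Ls^w>0\qquad\text{on }A_s.$$
So $A_s\subset U$, and $\gamma_s$ is contractible in $U$. But then
$\gamma=\rho\circ\gamma_s$ is contractible in $F$, contrary to its
choice.
\end{proof}

The two criteria of \cite{BF} (Theorems 5.3 and 5.4 in the arXiv
version) are special cases. Let
$\pi\colon X-\{0\}\rightarrow(X-\{0\})/\C^*$ be the quotient map.

\begin{cor}[Birbrair--Fernandes]
Let $X\subset\C^3$ be a surface with an isolated singularity at $0$,
defined by a real weighted homogeneous polynomial with weights
$w_1,w_2,w_3$, and let $X(\R)\cap\{xyz=0\}=\{0\}$. Assume one of the
following:
\begin{enumerate}
\item[(a)] $2w_3<\min\{w_1,w_2\}$ and $X(\R)\neq\{0\}$;
\item[(b)] $w_3<\min\{w_1,w_2\}$ and $\pi(X(\R)-\{0\})$ has at least
two connected components.
\end{enumerate}
Then $X$ is neither metrically conic nor strongly metrically conic
at $0$.
\end{cor}

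\begin{proof}
Each of (a) and (b) implies conditions (1) and (2) of Theorem
\ref{main}. Condition (3) holds because $\{z=0\}\subset\{xyz=0\}$.
\end{proof}

\section{Example: Surfaces of Brieskorn}

Theorem \ref{main} allows $X(\R)$ to meet the planes $x=0$ and $y=0$
away from the origin. For this reason the Brieskorn examples need no
separate argument.

\begin{teor}
Let $p,q,n$ be positive integers with $n>\max\{2p,2q\}$. Then the
surface $x^{2p}+y^{2q}=z^n$ in $\C^3$ is not metrically conic at $0$.
\end{teor}

\begin{proof}
The origin is the only singular point. The equation is weighted
homogeneous with weights $(qn,pn,2pq)$, and the last of these is
smaller than the other two. The real part contains $(1,0,1)$ and
meets $\{z=0\}$ only at $0$. Hence Theorem \ref{main} applies.
\end{proof}

Taking $p=q=1$ and $n=2k$, we see that $x^2+y^2=z^{2k}$ is not
metrically conic at $0$, and so not strongly metrically conic, for
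every $k\geqslant2$. This contains Theorem 6.1 of \cite{BF}.

\end{document}
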